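# The exact wave front set of renormalized Feynman amplitudes.

Claude

*Autonomous unpublished manuscript*

## Introduction.

We compute the wave front set of the renormalized Feynman amplitudes of a scalar field on a curved space-time.

The central theorem of Dang's thesis [D1, Theorems 6.4.1 and 6.4.6] solves the causality equation recursively and encloses the wave front set of the solution in a cone. It rests on a microlocal extension theorem [D1, Theorems 3.2.1 and 3.2.2]. Chapter 7 of [D1] takes up Bennequin's conjecture that this wave front set is Lagrangian, and ends with a conjectural formula for it.

These estimates are inclusions. They leave open that singularities cancel, or that a good choice of counterterms removes some of them. We replace the inclusions by equalities, valid for every choice of counterterms. We also weaken the hypothesis of the extension theorem and show that the new threshold is sharp.

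**The input data.** Let $(M,g)$ be a smooth globally hyperbolic manifold of even dimension $D\geq4$ and signature $(-,+,\dots,+)$, and put $\nu=D/2-1$. As in Chapters 6 and 7 of [D1], where $D=4$, we work in a geodesically convex open set $U$ carrying a chart and an orthonormal coframe $\alpha$. Set
$$\omega(x,y)=\alpha_x(\exp_x^{-1}y)\in\mathbb R^D,\qquad Q(\omega)=-(\omega^0)^2+\sum_{\mu\geq1}(\omega^\mu)^2,\qquad \sigma=Q\circ\omega .$$
The Feynman propagator $\Delta$ is symmetric, and equals the two point function $\Delta_+(x,y)$ when $x$ is not in the causal past of $y$. We assume that on $U^2$ it has the Hadamard form
$$\Delta=u\,(\sigma+i0)^{-\nu}+v\log(\sigma+i0)+w,\qquad u,v,w\in C^\infty(U^2),\quad u>0\text{ on }\{\sigma=0\}. \tag{1}$$
The singular factors are pull-backs by the submersion $\omega$. This is the situation of a Hadamard state when $U$ is small [R], and of the Minkowski vacuum when $U=M$.

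One statement will use the condition
$$\Delta(x,y)\neq0\quad\text{whenever }\sigma(x,y)\neq0. \tag{N}$$
It holds after shrinking $U$, because $\sigma^\nu\Delta$ is continuous and positive on the diagonal.

**Graphs and their Landau sets.** A graph $G$ has a finite vertex set $V\subset\mathbb N$ and a finite edge set $E$. Multiple edges are allowed, self-loops are not. For an edge $e$ joining $i<j$, we write $\omega_e,\sigma_e,\Delta_e$ for $\omega,\sigma,\Delta$ in the variables $(x_i,x_j)$.

At $x\in U^V$, the edge $e$ is *collapsed* if $x_i=x_j$. It is *null* if $x_i\neq x_j$ and $\sigma_e(x)=0$. For a collapsed edge, let $L_e\subset T_x^*U^V$ be the span of the components of $d\omega_e$, that is of $dx_j-dx_i$. Put
$$K_G(x)=\sum_{e\text{ collapsed}}L_e+\sum_{e\text{ null}}\mathbb R_{\geq0}\,d\sigma_e(x),\qquad \Lambda_G=\{(x;\xi):\ \xi\in K_G(x),\ \xi\neq0\}.$$
This is the solution set of the Landau equations in position space.

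**What we call a renormalization.** For a partition $\pi$ of $V$, let $O_\pi$ be the open set where $x_i\neq x_j$ whenever $i,j$ lie in different blocks. We write $G[B]$ for the graph induced on $B\subset V$. A *renormalization* is a family $t_G\in\mathcal D'(U^V)$, indexed by all graphs, with the following properties.

* **(R1)** We have $t_{G\sqcup G'}=t_G\otimes t_{G'}$. If $G$ is a tree, then $t_G=\prod_e\Delta_e$, an empty product being $1$.
* **(R2)** If $\pi$ has at least two blocks, then on $O_\pi$
$$t_G=\prod_{B\in\pi}t_{G[B]}\prod_{e\text{ joining two blocks}}\Delta_e .$$
* **(R3)** If $G$ is connected, the wave front set of $t_G$ over the thin diagonal is conormal to it.

The products are Hörmander products, which exist by Proposition 3.1. At each connected graph which is not a tree, one is free to add counterterms of any order with smooth coefficients.

Let $m_{ij}$ be the number of edges between $i$ and $j$, and let $\deg G\in\mathbb N^n$ be the list of degrees of a graph on $\{1,\dots,n\}$. With indeterminates $\phi_1,\dots,\phi_n$, the time ordered products are
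$$T_n(\phi^p)=\sum_G\frac{t_G}{\prod_{i<j}m_{ij}!}\ \partial_\phi^{\deg G}\big(\phi_1^{p_1}\cdots\phi_n^{p_n}\big). \tag{2}$$
They have the Wick expansion property, and (R2) with two blocks gives the causality equation of [D1]. The wave front set of $T_n(\phi^p)$ is the union of those of its coefficients.

**Main theorem.** *Renormalizations exist. For every renormalization and every graph $G$:*

1. *$WF(t_G)\subset\Lambda_G$, and under* (N),
$$WF(t_G)=\Lambda_G .$$
2. *Under* (N), *every distribution on $U^V$ which equals $\prod_e\Delta_e$ where no edge is collapsed has a wave front set containing $\Lambda_G$.*
3. *$\Lambda_G$ is a finite union of smooth conic Lagrangian submanifolds of $T^*U^V\setminus0$.*
4. *If $D=4$, then for every $p\in\mathbb N^n$, without assuming* (N),
$$WF\big(T_n(\phi^p)\big)=\bigcup_{\deg G\leq p}\Lambda_G .$$

**Relationship with other work.** Existence and the upper bound are essentially due to Brunetti–Fredenhagen [BF], Hollands–Wald [HW] and Dang [D1, D2]. We reprove them because we need them graph by graph. Our axioms are close to those of [NST] and [D3].

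For analytic metrics, [D3] shows that the wave front set is contained in a locally finite union of conormal bundles. For smooth metrics, the Lagrangian property is stated in [D1, Theorem 7.2.1]. The argument there gives only an inclusion, and it uses a transversality of the conoids which fails when three vertices lie on one null geodesic.

Equality is classical for a single propagator [R]. In momentum space, Collins [C] proves that the Landau condition characterizes pinches, which does not by itself exclude cancellations. To our knowledge, the lower bounds in statements 1, 2 and 4 are new, also in Minkowski space.

**Contents of the paper.** Section 1 treats the extension problem, Section 2 the geometry of $\Lambda_G$, and Section 3 the recursion. Section 4 contains the main idea. Multiplying by the smooth function $\sigma_e^\nu$ cannot enlarge a wave front set, but it erases the edge $e$ from the leading singularity. This reduces an arbitrary amplitude to a tensor product whose Fourier transform is explicit. Section 5 excludes cancellations between graphs. Section 6 returns to the conjectures of [D1] and lists what remains open.

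## 1. The extension of distributions.

### 1.1 Notation, definitions.

We put $\hat S(\xi)=\int e^{-iz\cdot\xi}S(z)\,dz$ and $\langle\xi\rangle=1+|\xi|$. Statements about a family $(S_\lambda)$ are meant locally and for small $\lambda>0$.

**Definition 1.1.** Let $(S_\lambda)$ be bounded in $\mathcal D'$. A point $(z;\zeta)$ lies outside the *uniform wave front set* $UWF(S_\lambda)$ if, for some test function $\varphi$ with $\varphi(z)\neq0$, the functions $\widehat{\varphi S_\lambda}$ decrease rapidly in a conic neighborhood of $\zeta$, uniformly for small $\lambda$.

We use the following uniform versions of [H, Theorems 8.2.10 and 8.2.4], for bounded families.

* **(P1)** Suppose no covector of $UWF(S_\lambda)$ is opposite to a covector of $UWF(S'_\lambda)$. Then $S_\lambda S'_\lambda$ is defined and bounded. Its uniform wave front set lies in the union of the two sets and of their fiberwise sum.
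* **(P2)** Suppose $\Phi_\lambda$, $0\leq\lambda\leq1$, is a smooth family of submersions. Then $\Phi_\lambda^*S_\lambda$ is bounded, and $UWF(\Phi_\lambda^*S_\lambda)\subset\Phi_0^*\,UWF(S_\lambda)$.

They follow from the hypocontinuity of the product and the equicontinuity of smooth families of pull-backs on the spaces $\mathcal D'_\Gamma$ [BDH]. Indeed, near a point and for small $\lambda$, the family is bounded in $\mathcal D'_\Gamma$ for any constant cone $\Gamma$ which is a neighborhood of the fiber of $UWF$ at that point.

### 1.2 The extension theorem.

Let $\Omega\subset\mathbb R^n$ be open, and let $W$ be an open neighborhood of $I=\Omega\times\{0\}$ in $\Omega\times\mathbb R^d$. We use coordinates $(x,h;k,\xi)$ and write $t_\lambda(x,h)=t(x,\lambda h)$.

**Theorem 1.1.** *Let $t\in\mathcal D'(W\setminus I)$ and $s\in\mathbb R$. Assume:*

(i) *$\lambda^{-s'}t_\lambda$ is bounded in $\mathcal D'$ for every $s'<s$;*

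(ii) *for every $\varphi\in\mathcal D(\Omega\times(\mathbb R^d\setminus0))$ there are $\delta>0$ and a sequence $\mu_N=o(N)$ such that, for all $N$,*
$$|\widehat{\varphi t_\lambda}(k,\xi)|\leq C_N\lambda^{-\mu_N}\langle k\rangle^{-N}\qquad\text{when }|\xi|\leq\delta|k|.$$

*Then $t$ has an extension $\bar t$ with $WF(\bar t)\subset WF(t)\cup N^*I$. For every $s'<s$, the family $\lambda^{-s'}\bar t_\lambda$ is bounded, and its uniform wave front set over $I$ lies in $N^*I$.*

The hypotheses under which [BF], [D1] and [D2] obtain this minimal wave front set require all the seminorms to scale with one exponent. They imply (ii) with $\mu_N$ constant. Our proof uses the dyadic decomposition and Taylor subtraction of [BF] and [Me], preceded by an interpolation.

*Proof* — **Step 1: interpolation.** Let $s'<s_1<s$. By (i) and the Banach–Steinhaus theorem, there is $M\geq0$ with
$$|\widehat{\varphi t_\lambda}(k,\xi)|\leq C\lambda^{s_1}\langle(k,\xi)\rangle^M. \tag{3}$$
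Fix $N'$. Take the geometric mean of (3) and (ii), giving (ii) the weight $\vartheta=(M+N')/N$. As $N\to\infty$, both $\vartheta$ and $\vartheta\mu_N$ tend to $0$. Hence
$$|\widehat{\varphi t_\lambda}(k,\xi)|\leq C_{N'}\lambda^{s'}\langle k\rangle^{-N'}\qquad\text{when }|\xi|\leq\delta|k|. \tag{4}$$

**Step 2: subtraction.** By a partition of unity, it suffices to extend $\varphi_0(x)t$ with $\varphi_0\in\mathcal D(\Omega)$. After a dilation in $h$, the estimates we use hold for all $\lambda\leq1$. Take $\chi\in\mathcal D(\{|h|<2\})$ equal to $1$ on $\{|h|\leq1\}$, and put
$$\psi=\chi-\chi(2\,\cdot),\qquad P_j=\varphi_0(x)\psi(h)\,t_{2^{-j}}.$$
Off $I$ we have $\varphi_0\chi t=\sum_{j\geq0}P_j(x,2^jh)$.

Let $m\geq0$ be the least integer with $s+d+m>0$. We may take $s'<s$ so close to $s$ that $s'+d+m>0$. Then $s'+d+|\gamma|<0$ for $|\gamma|<m$.

Let $C_j=\sum_{|\gamma|<m}c_{j\gamma}(x)\partial^\gamma\delta(h)$ have as Fourier transform the Taylor polynomial of $\hat P_j$ of degree $m-1$ at $\xi=0$. Put $R_j=P_j-C_j$. Apply (3) and (4) to $\varphi=\varphi_0h^\gamma\psi$ for $|\gamma|\leq m$. We find that $c_{j\gamma}=O(2^{-js'})$ in every $C^N$ norm, and that
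$$|\hat R_j(k,\xi)|\leq 2^{-js'}|\xi|^m\times\begin{cases}C\langle(k,\xi)\rangle^M&\text{everywhere,}\\ C_N\langle k\rangle^{-N}&\text{if }|\xi|\leq\delta|k|.\end{cases} \tag{5}$$
The Fourier transform of $R_j(x,2^jh)$ is $2^{-jd}\hat R_j(k,2^{-j}\xi)$. By (5), the series in
$$\bar t=\varphi_0(1-\chi)t+\sum_{j\geq0}R_j(x,2^jh)$$
converges, and $\bar t$ extends $\varphi_0t$.

**Step 3: estimates.** For $\lambda=2^{-l}$ and $|h|<1$, the support of $\psi$ gives
$$\bar t_\lambda=\sum_{r\geq0}R_{l+r}(x,2^rh)-\sum_{r=1}^{l}C_{l-r}(x,2^{-r}h).$$
The second sum is a combination of the $\partial^\gamma\delta(h)$. Its coefficients are $O(2^{-ls'})$ in every $C^N$ norm, since $\sum_r2^{r(s'+d+|\gamma|)}<\infty$. By (5), the first sum is $O(2^{-ls'})$ in $\mathcal D'$.

Given $\rho>0$, choose $r_0$ with $2^{-r_0}\rho\leq\delta$. In the cone $|\xi|\leq\rho|k|$, the terms with $r\geq r_0$ add up to a distribution whose Fourier transform is $O(2^{-ls'}\langle k\rangle^{-N})$ for all $N$. On $\{|h|<2^{-r_0}\}$, the terms with $r<r_0$ reduce to counterterms whose coefficients are $O(2^{-ls'})$ in every $C^N$ norm.

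As $\rho$ is arbitrary, the uniform wave front set over $I$ lies in $\{k=0\}$. The case $l=0$ gives the bound on $WF(\bar t)$. Non-dyadic $\lambda$ differ from dyadic ones by a compact family of dilations. ∎

### 1.3 Counterexample.

**Proposition 1.1.** *For every $\varepsilon>0$, Theorem 1.1 becomes false if $\mu_N=\varepsilon N$ is allowed.*

*Proof* — Let $n=d=1$, let $\psi_0\in\mathcal D((1,2))$ be nonnegative and nonzero, and put
$$t(x,h)=\sum_{j\geq0}e^{i2^{\varepsilon j}x}\psi_0(2^jh).$$
This function is bounded, and smooth off $I$. It satisfies (i) with $s=0$. Integration by parts in $x$ gives (ii) with $\mu_N=\varepsilon N$.

Suppose $\bar t$ is an extension with $WF(\bar t)\subset N^*I$. For $m$ large, $h^m\bar t=h^mt$ on $\{|x|<1\}$. The fiber integral
$$y(x)=\int h^m\bar t\,dh=c\sum_j2^{-j(m+1)}e^{i2^{\varepsilon j}x},\qquad c>0,$$
is then smooth on $(-1,1)$. Take $\varphi\in\mathcal D((-1,1))$ of integral $1$. The frequencies are lacunary, so $\widehat{\varphi y}(2^{\varepsilon j})=c\,2^{-j(m+1)}+O(2^{-jN})$ for all $N$. This contradicts smoothness. ∎

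## 2. The geometry of the Landau set.

**Lemma 2.1.** *Let $x\in O_\pi$. Take $\zeta_B\in K_{G[B]}(x)$ for $B\in\pi$, and $\zeta_e\in\mathbb R_{\geq0}d\sigma_e(x)$ for the null edges joining two blocks. If these covectors add up to zero, they all vanish. The same holds on $\mathbb R^D$ with a constant Lorentzian metric.*

*Proof* — Let $\mathfrak t$ be a time function and $Y$ a future directed timelike vector field. Consider the tangent vector $X$ with components $X_i=-e^{R\mathfrak t(x_i)}Y(x_i)$. It is annihilated by every $L_e$.

If $e$ is null and $x_i$ is its later end, then $d_{x_i}\sigma_e(Y)<0$. Hence, for $R$ large, $d\sigma_e(X)>0$ for all null edges. Pairing the sum with $X$ shows that every $d\sigma_e$ occurs with coefficient zero. The remaining covectors $\zeta_B$ involve disjoint sets of vertices, so they vanish. ∎

**Definition 2.1.** A pair $(F,H)$ of subsets of $E$ is *independent at $x$* if:

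* the edges of $F$ are collapsed and those of $H$ are null;
* the components of the $d\omega_f(x)$, $f\in F$, and the $d\sigma_e(x)$, $e\in H$, together form a linearly independent family.

In that case $F$ is a forest. We write $K_{F,H}(x)$ for the set of covectors
$$\xi=\sum_{f\in F}\theta_f\cdot d\omega_f+\sum_{e\in H}\tau_e\,d\sigma_e,\qquad\theta_f\in\mathbb R^D,\ \tau_e\geq0. \tag{6}$$

**Lemma 2.2.** *Let $F$ be a maximal forest among the edges collapsed at $x$. Every $\xi\in K_G(x)$ has the form (6), with $(F,H)$ independent at $x$ and all $\tau_e>0$.*

*Proof* — The ends of a collapsed edge are joined by a path in $F$, along which $dx_j-dx_i$ telescopes. So $\sum_{e\text{ collapsed}}L_e=\bigoplus_{f\in F}L_f$. Now apply Carathéodory's theorem in the quotient by this subspace: an element of a finitely generated convex cone is a positive combination of linearly independent generators. ∎

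**Proposition 2.1.** *$\Lambda_G$ is a finite union of smooth conic Lagrangian submanifolds.*

*Proof* — Let $\Sigma_{F,H}$ be the set of $x$ at which $(F,H)$ is independent. Near each of its points, it is the zero set of the submersion $((\omega_f)_{f\in F},(\sigma_e)_{e\in H})$. So it is a submanifold.

The nonzero covectors (6) over $\Sigma_{F,H}$ with all $\tau_e>0$ form an open conic subset of its conormal bundle, hence a Lagrangian submanifold. These finitely many submanifolds lie in $\Lambda_G$, and they cover it by Lemma 2.2. ∎

This is statement 3 of the main theorem.

## 3. The recursion.

The distributions $(Q+i0)^{-\nu}$ and $\log(Q+i0)$ have wave front set in
$$\{(\omega;\tau\,dQ):Q(\omega)=0,\ \omega\neq0,\ \tau>0\}\cup T_0^*\mathbb R^D .$$
By (1), $WF(\Delta_e)$ therefore lies in the Landau set of the single edge $e$.

On a tree, nonzero covectors from the Landau sets of distinct edges cannot add up to zero: look at a leaf of the forest formed by these edges. So the product in (R1) exists, and its wave front set lies in $\Lambda_G$.

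**Proposition 3.1.** *Suppose that the $t_G$ with fewer than $n$ vertices satisfy* (R1)–(R3), *and let $G$ have $n\geq2$ vertices. The products in* (R2) *exist and glue to a distribution $t_G^\circ$ off the thin diagonal. If $t_G$ satisfies* (R1)–(R3), *then $WF(t_G)\subset\Lambda_G$.*

*Proof* — By induction, $WF(t_{G[B]})\subset\Lambda_{G[B]}$. By Lemma 2.1, the product in (R2) exists, its factors can be regrouped freely, and its wave front set lies in $\Lambda_G$.

Let $\pi''$ be the common refinement of $\pi$ and $\pi'$, so that $O_\pi\cap O_{\pi'}=O_{\pi''}$. Applying (R2) inside each block shows that on this set the products for $\pi$ and $\pi'$ both equal the product for $\pi''$. The sets $O_\pi$ cover the complement of the thin diagonal, which gives $t_G^\circ$.

If $G$ is connected, then $K_G(x)$ is the whole conormal space at the points of the thin diagonal, and (R3) gives the bound there. If $G$ is not connected, the bound follows from (R1). ∎

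**Proposition 3.2.** *Renormalizations exist.*

*Proof* — In the chart of $U$, put
$$Z_\lambda t(a,y)=t\big((a+\lambda y_i)_{i\in V}\big),\qquad(a,y)\in U\times(\mathbb R^D)^V.$$
Let $\Lambda^a_G$ be the Landau set of $G$ for the constant metric $g_a$. We construct the $t_G$ by induction on $n=|V|$, together with the following property.

**(Z)** *For every $s<-2\nu|E|$, the family $\lambda^{-s}Z_\lambda t_G$ is bounded, and its uniform wave front set lies in $\{(a,y;k,\xi):(y;\xi)\in\Lambda^a_G\}$.*

In particular, $\xi\neq0$ on this uniform wave front set.

**One edge.** The maps $\omega_\lambda(a,y)=\lambda^{-1}\omega(a+\lambda y_1,a+\lambda y_2)$ form a smooth family of submersions down to $\lambda=0$, with $\omega_0=\alpha_a(y_2-y_1)$. By (1), $Z_\lambda\Delta$ is a combination of
$$\lambda^{-2\nu}\omega_\lambda^*(Q+i0)^{-\nu},\qquad \omega_\lambda^*\log(Q+i0),\qquad\log\lambda,\qquad1,$$
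with coefficients bounded in $C^\infty$. So (Z) follows from (P2).

**Trees and disconnected graphs.** We define $t_G$ by (R1). Then (R2) and (R3) hold, and (Z) follows from (P1).

**Other connected graphs.** Near a point $(a,y)$ with $y$ off the thin diagonal, $Z_\lambda t_G^\circ$ is the product given by (R2) for some partition $\pi$ with $y\in O_\pi$. Each factor satisfies (Z). By Lemma 2.1 for $g_a$, the $\xi$-components of covectors taken from the factors cannot add up to zero. So (P1) applies, and $t^\circ_G$ satisfies (Z) off the thin diagonal.

Number the vertices $1,\dots,n$, and write $t(x,h)=t_G^\circ(x,x+h_2,\dots,x+h_n)$. Then
$$Z_\lambda t^\circ_G=\Phi_\lambda^*(t_\lambda\otimes1),\qquad\Phi_\lambda(a,y)=\big(a+\lambda y_1,\ (y_i-y_1)_{i\geq2},\ y_1\big),$$
and $\Phi_\lambda$ is a smooth family of diffeomorphisms.

Apply (P2) to $\Phi_\lambda^{-1}$. For $s<-2\nu|E|$, the family $\lambda^{-s}t_\lambda$ is bounded on $\{h\neq0\}$, and its uniform wave front set contains no covector $(k,0)$. By compactness of $\operatorname{supp}\varphi$, hypothesis (ii) of Theorem 1.1 holds with $\mu_N$ constant.

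Let $t_G$ be the extension given by that theorem. It satisfies (R2) and (R3). Applying (P2) to $\Phi_\lambda$, we see that $\lambda^{-s}Z_\lambda t_G$ is bounded. Over the thin diagonal, its uniform wave front set lies in $\{\sum_i\xi_i=0,\ \xi\neq0\}$. Since $G$ is connected, this proves (Z). ∎

## 4. The lower bound.

### 4.1 Scaling limits.

The following principle is known; see [BV], [S, Proposition A.2] and [MPP, Lemma C.1]. We include the short proof.

**Lemma 4.1.** *Let $S$ be a distribution near $0\in\mathbb R^m$, and suppose that $S^\lambda=\lambda^rS(\lambda\,\cdot)$ tends to $S^0$ in $\mathcal D'(\mathbb R^m)$. Then $S^0$ is tempered, and every nonzero $\xi\in\operatorname{supp}\widehat{S^0}$ satisfies $(0;\xi)\in WF(S)$. As a distribution on the tangent space, $S^0$ does not depend on the chart.*

*Proof* — Let $(0;\xi)\notin WF(S)$. A cut-off equal to $1$ near $0$ does not change $S^0$. So we may assume that $S$ has compact support and that $\hat S$ decreases rapidly in a cone around $\xi$.

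Let $\psi$ be a test function supported in an annulus. On this annulus the family $(S^\mu)_{\mu>0}$ is bounded, since it vanishes there for large $\mu$. For a Schwartz function $\varphi$ and $R\geq1$, the Banach–Steinhaus theorem then gives
$$\langle S^\lambda,\psi(\cdot/R)\varphi\rangle=R^{m-r}\langle S^{\lambda R},\psi\,\varphi(R\,\cdot)\rangle=O(R^{-1}),$$
uniformly in $\lambda$. A dyadic partition of unity shows that $S^\lambda\to S^0$ in $\mathcal S'$. But $\widehat{S^\lambda}=\lambda^{r-m}\hat S(\cdot/\lambda)$ tends to zero uniformly near $\xi$. So $\xi\notin\operatorname{supp}\widehat{S^0}$.

For the last claim, if $\Phi$ is a diffeomorphism fixing $0$, then $\lambda^{-1}\Phi(\lambda\,\cdot)\to d\Phi(0)$ in $C^\infty$. ∎

### 4.2 The model distribution.

Let $(F,H)$ be independent at $x$. Complete the functions $\omega_f$, $f\in F$, and $\sigma_e$, $e\in H$, to coordinates $z=(\omega_f,\sigma_e,z')$ centered at $x$, with dual coordinates $(\theta_f,\tau_e,\zeta')$. In these coordinates put
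$$T_{F,H}=\bigotimes_{f\in F}(Q(\omega_f)+i0)^{-1}\otimes\bigotimes_{e\in H}(\sigma_e+i0)^{-1}\otimes1 .$$
This distribution is homogeneous of degree $-2|F|-|H|$.

The Fourier transform of $(s+i0)^{-1}$ is $-2\pi i\,1_{\tau>0}$. That of $(Q+i0)^{-1}$ is $c_D(Q-i0)^{-\nu}$ with $c_D\neq0$ [GS, Chapter III, §2]. Hence
$$\widehat{T_{F,H}}=c\prod_{f\in F}(Q(\theta_f)-i0)^{-\nu}\prod_{e\in H}1_{\tau_e>0}\ \delta(\zeta'), \tag{7}$$
where $c\neq0$ depends only on $|F|$, $|H|$ and the dimensions.

**Lemma 4.2.**

(a) *For every $\beta\in(0,1)$, we have $|\langle T_{F,H},\varphi\rangle|\leq C\|\varphi\|_{C^\beta}$ for test functions supported in a fixed compact set.*

(b) *If $P\neq0$ is a polynomial in the variables $\omega_f^0$, $f\in F$, then the Fourier transform of $PT_{F,H}$ has support $K_{F,H}(x)$.*

*Proof* — (a) The estimate is elementary for $(s+i0)^{-1}$.

It is stable under tensor products. Indeed, if $\varphi\in C^{2\beta}$ with $2\beta<1$, then $z_1\mapsto\varphi(z_1,\cdot)$ is of class $C^\beta$ with values in $C^\beta$.

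It therefore holds for $(Q+i0)^{-1}$ on an annulus, where $Q$ is a submersion. By homogeneity, the dyadic piece at scale $2^{-j}$ contributes $O(2^{-j(D-2)}\|\varphi\|_{C^\beta})$, and these contributions are summable.

(b) By (7), it suffices to show that the rational function $P(i\partial_{\theta^0})\prod_fQ(\theta_f)^{-\nu}$ is not zero. Suppose it is. Substitute $\theta_f^0=i\eta_f$, and give each spatial part of $\theta_f$ length $1$. We obtain
$$P(\partial_\eta)\prod_f(1+\eta_f^2)^{-\nu}=0.$$
The product is positive and integrable, so its Fourier transform does not vanish near $0$. This forces $P=0$. ∎

By (a), $T_{F,H}$ can be multiplied by any function $A$ of class $C^{1/2}$, and the result depends continuously on $A$. Where the Hörmander product of $A$ and $T_{F,H}$ exists, the two products agree. Indeed, mollifications of $A$ converge locally both in $C^{1/4}$ and in Hörmander's sense.

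### 4.3 Erasing edges.

**Theorem 4.1.** *Let $t\in\mathcal D'(U^V)$ equal $\prod_e\Delta_e$ on the open set where no edge is collapsed. Let $x\in U^V$ be such that $\Delta_e(x)\neq0$ for every edge with $\sigma_e(x)\neq0$. Then $(x;\xi)\in WF(t)$ for every nonzero $\xi\in K_G(x)$.*

*Proof* — By Lemma 2.2, $\xi\in K_{F,H}(x)$, where $(F,H)$ is independent at $x$ and $F$ is a maximal forest of collapsed edges. We work in the coordinates of Section 4.2, on a neighborhood of $x$ in which no further edge collapses.

**Step 1: erasing the other edges.** Since $\nu$ is a positive integer, the function
$$b=\prod_{e\in F\cup H}\sigma_e^{\nu-1}\prod_{e\notin F\cup H}\sigma_e^{\nu}$$
is smooth. The function
$$A=u+\sigma^\nu\big(v\log(\sigma+i0)+w\big)$$
is of class $C^{1/2}$ on $U^2$. Off the diagonal, (1) gives
$$\sigma^\nu\Delta=A,\qquad\sigma^{\nu-1}\Delta=A\cdot(\sigma+i0)^{-1},$$
and all these distributions have wave front set in $\mathbb R_{>0}\,d\sigma$.

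Put $A_G=\prod_{e\in E}A_e$, where $A_e$ is $A$ in the variables of $e$. By Lemma 2.1 we may regroup the factors, and we obtain
$$b\,t=A_G\,T_{F,H}\qquad\text{where no edge is collapsed.} \tag{8}$$
Moreover $A_G(x)\neq0$. Indeed, $A_e(x)>0$ if $\sigma_e(x)=0$, and otherwise $A_e(x)=\sigma_e(x)^\nu\Delta_e(x)\neq0$.

**Step 2: removing the counterterms.** Both sides of (8) are defined near $x$. Their difference has finite order, and it is supported in the union of the diagonals of the edges collapsed at $x$. For $N$ larger than this order, it is annihilated by
$$b'=\prod_{e\text{ collapsed at }x}(\omega_e^0)^N$$
[H, Theorem 2.3.3]. Thus $b'b\,t=b'A_GT_{F,H}$ in a full neighborhood of $x$.

**Step 3: scaling.** For a collapsed edge $e$, the differential $d\omega_e^0(x)$ is a signed sum of the $d\omega_f^0(x)$ along a nonempty path in $F$. So the leading Taylor term $P$ of $b'$ at $x$ is a nonzero homogeneous polynomial in the variables $\omega_f^0$. Let $N'$ be its degree. Then
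$$\lambda^{-N'}(b'A_G)(\lambda z)\longrightarrow A_G(x)P(z)\quad\text{locally in }C^{1/4}.$$
By Lemma 4.2(a),
$$\lambda^{2|F|+|H|-N'}(b'b\,t)(\lambda z)\longrightarrow A_G(x)\,P\,T_{F,H}\quad\text{in }\mathcal D'.$$
Lemmas 4.1 and 4.2(b) give $(x;\xi)\in WF(b'b\,t)\subset WF(t)$. ∎

This proves statement 2. By (R1) and (R2), $t_G$ equals $\prod_e\Delta_e$ where no edge is collapsed. Together with Proposition 3.1, this proves statement 1.

## 5. The time ordered products.

In this section $D=4$, so $\nu=1$. Each coefficient of (2) is a sum over many graphs, and we must show that their singularities do not all cancel.

**Lemma 5.1.** *Let $\mathcal N$ be a finite dimensional real vector space and $r\geq0$. For $l$ in a nonempty finite set, let $c_l>0$, and let $(\theta^l_1,\dots,\theta^l_r):\mathcal N\to(\mathbb R^4)^r$ be linear and onto. Then the rational function*
$$\sum_l\frac{c_l}{Q(\theta^l_1)\cdots Q(\theta^l_r)}$$
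*is not identically zero.*

*Proof* — Fix one index $l_0$, and put $q_i=Q(\theta_i^{l_0})$. Identify $\mathcal N$ with $(\mathbb R^4)^r\times\mathcal N_0$ so that the $\theta^{l_0}_i$ are the first $r$ projections. Let $Z$ be the product of $\mathcal N_0$ with the $r$ future light cones, vertices removed. It is a connected analytic manifold.

Let $q$ be a quadratic form vanishing on $Z$, hence on its closure. It vanishes on $\mathcal N_0$. On each factor $\mathbb R^4$ it vanishes on the light cone, so it is a multiple of $Q$ there. It has no cross terms between factors, because the light cone spans $\mathbb R^4$. Thus $q=\sum_ia_iq_i$.

If $q$ is one of the forms $Q(\theta^l_j)$, it has rank $4$, so exactly one $a_i$ is nonzero. The signature shows that this coefficient is positive.

We can therefore choose $z\in Z$ at which the only vanishing forms $Q(\theta_j^l)$ are positive multiples of the $q_i$. Choose $z_1\in\mathcal N$ with $dq_i(z)z_1=1$ for all $i$. Evaluate the sum at $z+\epsilon z_1$, multiply by $\epsilon^r$, and let $\epsilon\to0$. Each term has a nonnegative limit, and the term $l_0$ tends to $c_{l_0}>0$. ∎

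**Theorem 5.1.** *For every renormalization, $WF(T_n(\phi^p))=\bigcup_{\deg G\leq p}\Lambda_G$.*

*Proof* — The inclusion $\subset$ follows from Proposition 3.1. For the converse, fix $x\in U^n$. Let $O$ be the open cone of nonzero $\xi$ with $(x;\xi)\notin WF(T_n(\phi^p))$. Suppose that $O$ meets $K_G(x)$ for some $G$ with $\deg G\leq p$.

**Step 1: minimal graphs.** Among these graphs choose one with the fewest edges, and let $p'$ be its list of degrees. Let $\mathcal G$ be the set of graphs $G$ with $\deg G=p'$ for which $K_G(x)$ meets $O$.

By Lemma 2.2 and minimality, the edge set of each $G\in\mathcal G$ is $F\sqcup H$ with $(F,H)$ independent at $x$. The number $|F|+|H|=\frac12\sum_ip'_i$ is the same for all of them.

The coefficient of $\phi^{p-p'}$ in (2) is $\sum_{\deg G=p'}c_Gt_G$, with all $c_G>0$. By Proposition 3.1, the graphs outside $\mathcal G$ contribute nothing to its wave front set in $O$. So the wave front set at $x$ of
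$$S=\sum_{G\in\mathcal G}c_Gt_G$$
does not meet $O$.

**Step 2: the scaling limit.** Let $G\in\mathcal G$. Its collapsed edges form a forest, so (R1) and (R2) give $t_G=\prod_e\Delta_e$ near $x$.

In the coordinates of Section 4.2, formula (1) expresses this product as a sum of smooth multiples of tensor products. One term is a multiple of $T_{F,H}$, with a coefficient positive at $x$. In the other terms, some pole is replaced by a logarithm or by $1$. Hence $\lambda^{2|F|+|H|}t_G(\lambda z)$ tends to a positive multiple of $T_{F,H}$.

Let $\mathcal G'\subset\mathcal G$ consist of the graphs for which $|F|$ is largest. They share the values of $|F|$ and $|H|$, and they are the ones for which $2|F|+|H|$ is largest. With this exponent, $S$ has a scaling limit $S^0$ on $T_xU^n$, which is a positive combination of the model distributions of the graphs in $\mathcal G'$. By Lemma 4.1, $\widehat{S^0}$ vanishes on $O$.

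**Step 3: no cancellation.** For $G\in\mathcal G'$, let $\mathcal N_G$ be the linear span of $K_G(x)$. Its dimension $4|F|+|H|$ does not depend on $G$, and (6) provides linear coordinates $(\theta^G_f,\tau^G_e)$ on it. By (7), $\widehat{S^0}$ is a nonzero constant times
$$\sum_{G\in\mathcal G'}\ \prod_{f}(Q(\theta^G_f)-i0)^{-1}\prod_{e}1_{\tau^G_e>0}\ dm_G,$$
where each $dm_G$ is a positive Lebesgue measure on $\mathcal N_G$.

Fix $G_0\in\mathcal G'$ and put $\mathcal N=\mathcal N_{G_0}$. The set $O\cap K_{G_0}(x)$ has nonempty interior in $\mathcal N$. Choose $\xi$ in this interior outside the following finitely many proper algebraic subsets:

* the subspaces $\mathcal N\cap\mathcal N_G$ with $\mathcal N_G\neq\mathcal N$;
* the hypersurfaces $\tau_e^G=0$ and $Q(\theta_f^G)=0$ of the graphs with $\mathcal N_G=\mathcal N$.

Near $\xi$, the sum above is a Lebesgue measure on $\mathcal N$ multiplied by
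$$\sum_Gc'_G\prod_fQ(\theta_f^G)^{-1},\qquad c'_G>0 .$$
This last sum runs over the $G\in\mathcal G'$ with $\mathcal N_G=\mathcal N$ and $\xi\in K_G(x)$, which include $G_0$. It vanishes on an open subset of $\mathcal N$, contrary to Lemma 5.1. ∎

This is statement 4, and the main theorem is proved.

## 6. The conjectural formula.

Section 7.3 of [D1] attaches to $G$ the family
$$\sum_{e\in E}\tau_e\,\sigma_e+\sum_{i<j}\theta_{ij}\cdot(x_i-x_j),\qquad\tau_e\geq0,$$
up to the sign convention for $\sigma$. Its critical points on the quadrant $\tau\geq0$ are given by two conditions: $\tau_e\sigma_e=0$ for every edge, and $\theta_{ij}=0$ unless $x_i=x_j$. So it parametrizes a set $\tilde\Lambda_G$ defined like $\Lambda_G$, except that every coinciding pair contributes a subspace $L_{ij}$, whether or not it is an edge.

**Corollary 6.1.** *Assume* (N).

1. *Bennequin's conjecture holds on $U^V$: $WF(t_G)$ is a finite union of smooth conic Lagrangian submanifolds.*
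2. *The conjectured bound $WF(t_G)\subset\tilde\Lambda_G$ holds. It is an equality if and only if any two vertices of $G$ are adjacent. For every graph, omitting the $\theta_{ij}$ of non-adjacent pairs gives a family which parametrizes exactly $WF(t_G)$.*
3. *The wave front sets of all $n$-point functions lie in the Landau set of the complete graph, as conjectured in* [D1]. *For $D=4$, this set is the wave front set of $T_n(\phi^p)$ as soon as all $p_i\geq n-1$.*

*Proof* — Only the "only if" in 2 needs an argument. Suppose $i$ and $j$ are not adjacent. Take $x_i=x_j$, with all other pairs spacelike separated. Then $K_G(x)=\{0\}$, while $\tilde\Lambda_G$ contains $L_{ij}\setminus0$. ∎

**What is not proved.** Our equalities concern configurations in a set $U$ on which (1) holds. We do not determine the wave front set beyond conjugate points, or at pairs joined by several null geodesics. In odd dimension $\sigma^\nu$ is not smooth, so edges cannot be erased, and the lower bound for general graphs remains open. Theorem 5.1 is proved only for $D=4$, the dimension treated in [D1].
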